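# Truncated mapping algebras and the Adams spectral sequence: a converse and the exact order of determinacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanc and Ghosh proved that for $E=HR$ the $r$-truncated $E$-mapping algebra of a spectrum determines the $E_{r+2}$-page of its Adams spectral sequence. We prove this for every ring spectrum, and we prove the converse. We then find exactly which truncation determines all pages, and the homotopy type itself, for spectra with cells in dimensions $0,\dots,d$, when $E=H\mathbb Z$ or $H\mathbb F_p$. For $E=MU$, a truncation of level $o(d)$ suffices.

## 1. Introduction

We work in the $\infty$-category of spectra. We write $S$ for the sphere, $\otimes$ for the smash product, $F$ for function spectra and $D$ for duals. Let $E$ be a ring spectrum up to homotopy, with unit $\eta:S\to E$. Let $J$ and $\bar E=\Sigma J$ be the fibre and cofibre of $\eta$. The $E$-based Adams spectral sequence $E_m^{s,t}(Z,Y)$ is the spectral sequence of the tower $F(Z,J^{\otimes s}\otimes Y)$.

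Call a spectrum *injective* if it is a retract of some $E\otimes X$. Let $\Theta$ be an essentially small full subcategory of injectives, closed under finite sums and $\Sigma^{\pm1}$. Call $Y$ *$\Theta$-small* if $\Theta$ contains all the spectra $E\otimes\bar E^{\otimes s}\otimes Y$. For example, one can take the $E$-modules of sufficiently large bounded cardinality, as in [BG].

Let $\Theta_r$ be obtained by applying $\tau_{\le r}$ to the mapping spaces of $\Theta$. The *$r$-truncated mapping algebra* of $Y$ is the functor
$$\mathfrak M_rY:\Theta_r\to\mathrm{Spaces},\qquad M\mapsto\tau_{\le r}\mathrm{Map}(Y,M).$$
Informally, it records the cohomology operations of order at most $r+1$. For $\Theta$-small spectra, write $Y\sim_rY'$ if $\mathfrak M_rY\simeq\mathfrak M_rY'$.

### Previous results

* Blanc and Ghosh [BG, Theorem C], building on [BBC], proved that $\mathfrak M_rY$ determines $E_{r+2}(Z,Y)$ when $E=HR$ for a commutative ring $R$, $Z$ is finite and $Y$ is $E$-good. They suggested that this should hold for any ring spectrum.
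* For $E=H\mathbb F_p$ and spectra of finite type, Chua [C] showed that synthetic analogues modulo $\tau^{r+1}$ embed fully faithfully in modules over the $(r+1)$-ary Steenrod algebra.
* Patchkoria–Pstrągowski [PP] and Balderrama–Pstrągowski [BP] constructed general cofibre-of-$\tau$ formalisms, with obstruction theories for passing from one truncation to the next.
* Mathew [M1, M2] showed that the $p$-exponent of $\tau_{[1,n]}S$, and the $H\mathbb Z_{(p)}$-nilpotence exponent of $\tau_{\le n}S_{(p)}$, are $n/(2p-2)+O(1)$.

### Results

**Theorem A.** *Let $E$ be any ring spectrum, let $r\ge0$, and let $Y,Y'$ be $\Theta$-small.*

1. *For every spectrum $Z$, a map $\mathfrak M_rY'\to\mathfrak M_rY$ induces maps $E_m(Z,Y)\to E_m(Z,Y')$ for $2\le m\le r+2$, commuting with $d_2,\dots,d_{r+1}$. This construction is an additive functor, is natural in $Z$, and extends the usual functoriality in $Y$.*
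2. *The following are equivalent.*
   * *(a) $Y\sim_rY'$.*
   * *(b) The Adams spectral sequences of $(Z,Y)$ and $(Z,Y')$ are isomorphic on pages $2,\dots,r+2$, with differentials $d_2,\dots,d_{r+1}$, naturally in $Z$.*
   * *(c) The functors $E_{r+2}^{0,0}(-,Y)$ and $E_{r+2}^{0,0}(-,Y')$ on the homotopy category are isomorphic.*

   *If $Y$ and $Y'$ are finite, it suffices to use finite $Z$ in (b) and (c).*
3. *Suppose $E$ is connective with finitely generated homotopy groups, and there are unit-preserving maps $MU\to E\to H\mathbb F_p$. For every $r$ there are finite spectra $Y\sim_rY'$ such that $E_{r+3}^{0,0}(S,Y)$ and $E_{r+3}^{0,0}(S,Y')$ are finite groups of different orders.*

Part (3) applies to $H\mathbb F_p$, $H\mathbb Z$, $ku$ and $MU$. By (2), the relation $\sim_r$ does not depend on $\Theta$, so after §2 we enlarge $\Theta$ as needed.

Thus the page $r+2$ cannot be improved for all $Y$ at once. In a bounded range of dimensions, however, a finite truncation determines everything. For odd $p$ put $k_p(d)=\lfloor d/(2p-2)\rfloor$. For $p=2$ put
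$$k_2(8j+i)=4j+\epsilon_i,\qquad(\epsilon_0,\dots,\epsilon_7)=(0,0,1,2,3,3,3,3).$$
Let $\kappa_p(d)=\max(1,k_p(d))$. A *$d$-complex* is a CW spectrum with cells in dimensions $0,\dots,d$.

**Theorem B.** *Let $d\ge1$ and $r\ge0$.*

1. *Let $E=H\mathbb Z$. The implication $Y\sim_rY'\Rightarrow Y\simeq Y'$ holds for all $d$-complexes if and only if*
$$r\ge\kappa_2(d)-1.$$
*The threshold is the same for finite $d$-complexes.*
2. *Let $E=H\mathbb F_p$ and $e\ge1$. Consider finite $p$-local $d$-complexes for which $p^e$ kills the torsion in $H_*(-;\mathbb Z_{(p)})$. The implication holds for all of these if and only if*
$$r\ge\kappa_p(d)+e-2.$$

By Theorem A(2), these are also the exact thresholds at which $\mathfrak M_rY$ determines the entire Adams spectral sequence as a functor of $Z$. For $d=2,3,\dots,12$, the orders $r+1$ of integral operations required are $1,2,3,3,3,3,4,4,5,6,7$.

For other connective theories we locate the threshold to within one.

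**Theorem C.** *Let $E$ be connective with finitely generated homotopy groups and $\pi_0E=\mathbb Z$. Let $c_E(d)$ be the supremum of the $E$-Adams filtrations of nonzero elements of $\pi_{d-1}B$, over all connective $B$ of finite type. The implication $Y\sim_rY'\Rightarrow Y\simeq Y'$ holds for $d$-complexes if $r\ge c_E(d)$. It fails if $r\le c_E(d)-2$. For $E=MU$, the least $r$ for which it holds is $o(d)$ and tends to infinity with $d$.*

As a by-product, Corollary 12 replaces the estimates in the main theorem of [M1] by the exact value.

**What is new.** Theorem A(1) confirms the suggestion in [BG] and removes the finiteness and goodness hypotheses. It is what the formalisms of [PP, BP] lead one to expect. Our direct proof uses their idea of working with product-preserving functors, together with Deligne's décalage. The main new results are the converse A(2), the optimality statement A(3), and Theorems B and C, for which I know no earlier source. The use of vanishing lines for $H\mathbb Z/S$, and of projective spaces for lower bounds, follows [M1].

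**Conventions.** Write $J^n=J^{\otimes n}$ and $P_n=\mathrm{cofib}(J^n\to S)$, so that $P_1=E$. A map into $Y$ has *filtration $\ge n$* if it factors through $J^n\otimes Y$. We use the following standard facts (see [Ch]).

* Every map from $X$ to an injective factors through $\eta_X:X\to E\otimes X$.
* A map has filtration $\ge n$ exactly when it is a composite of $n$ maps that vanish on $[-,M]$ for all injective $M$.
* A map of filtration $\ge n$ into a spectrum with a finite filtration by $n$ injective layers is null.

## 2. Proof of Theorem A(1) and A(2)

### Additive functors

Let $\mathcal D$ and $\mathcal D_r$ be the stable $\infty$-categories of additive functors from $\Theta$ and $\Theta_r$ to spectra, with their pointwise $t$-structures. Write $G^{[a,b]}=\tau_{[a,b]}G$ and $G^{[a]}=G^{[a,a]}$. We use two formal facts.

First, $\Omega^\infty$ identifies the connective objects with the product-preserving functors to spaces [GGN, §2].

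Second, restriction $\mathcal D_r\to\mathcal D$ is an equivalence on objects with homotopy in any fixed interval $[a,a+r]$. This holds because mapping spaces between spectra with homotopy in that interval are $r$-truncated. We regard such objects as belonging to both categories.

For any spectrum $Z$, put
$$G_Z=F(Z,-)|_\Theta,\qquad hZ=\tau_{\ge0}G_Z,\qquad h_rZ=G_Z^{[0,r]}.$$
Then $h_rZ$ corresponds to $\mathfrak M_rZ$. For $M\in\Theta$, the Yoneda lemma gives $\mathrm{map}_{\mathcal D}(hM,G)\simeq G(M)$ and $\mathrm{map}_{\mathcal D_r}(h_rM,G)\simeq G(M)$, where map denotes the mapping spectrum.

Fix a $\Theta$-small $Y$. Put $Y^s=\bar E^{\otimes s}\otimes Y$ and $K^s=E\otimes Y^s$. For $M\in\Theta$, the cofibre sequence $Y^s\to K^s\to Y^{s+1}$ induces short exact sequences on $[-,M]_*$. Hence there are cofibre sequences
$$hY^{s+1}\to hK^s\to hY^s,\qquad h_rY^{s+1}\to h_rK^s\to h_rY^s\tag{1}$$
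in $\mathcal D$ and $\mathcal D_r$ respectively.

**Lemma 1.** *If $G\in\mathcal D_r$ is bounded above, the natural map $\mathrm{map}_{\mathcal D_r}(h_rY,G)\to\mathrm{map}_{\mathcal D}(hY,G|_\Theta)$ is an equivalence.*

*Proof.* Let $\Phi(X)$ be the fibre of this map with $X$ in place of $Y$. If $G$ has homotopy in degrees $\le b$, so does $\Phi(X)$ for every $X$, since $hX$ and $h_rX$ are connective. By Yoneda, $\Phi(K^s)=0$. So (1) gives $\Phi(Y)\simeq\Sigma^{-s}\Phi(Y^s)$, which has homotopy in degrees $\le b-s$. This holds for all $s$, so $\Phi(Y)=0$. ∎

For $G\in\mathcal D$, put $T^s(G)=\Sigma^{-s}\mathrm{map}_{\mathcal D}(hY^s,G)$. By (1), these spectra form a tower with layers $T^s/T^{s+1}=\Sigma^{-s}G(K^s)$. Write $T^{[s,s']}=T^s/T^{s'+1}$.

The natural maps $F(Z,Y^s)\to\mathrm{map}_{\mathcal D}(hY^s,G_Z)$ give a map from the Adams tower to $T^\bullet(G_Z)$. It is an equivalence on layers, so the two towers have the same spectral sequence. We also have two immediate estimates.

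* **(U)** If $G$ has homotopy in degrees $\le b$, then $T^s(G)$ and $T^{[s,s']}(G)$ have homotopy in degrees $\le b-s$.
* **(L)** If $G$ has homotopy in degrees $\ge a$, then $T^{[s,s']}(G)$ has homotopy in degrees $\ge a-s'$.

### Décalage

Now let $G=G_Z$, so that $E_1^{s,t}=\pi_tG(K^s)$. The $s$-th layer of $T^\bullet(G^{[t]})$ has just one homotopy group, $E_1^{s,t}$, in degree $t-s$. By (U) and the long exact sequences,
$$\pi_{t-s}T^s(G^{[t]})=\ker(d_1|E_1^{s,t}),\qquad \pi_{t-s}T^0(G^{[t]})=E_2^{s,t}.\tag{2}$$

Let $m\ge1$. An element $\tilde x\in\pi_{t-s}T^{[s,s+m]}(G)$ has a leading term $x\in E_1^{s,t}$ and a boundary $y\in E_1^{s+m+1,t+m}$. Both are $d_1$-cocycles. Let
$$\Delta_{m+1}\subset E_2^{s,t}\times E_2^{s+m+1,t+m}$$
be the set of resulting pairs $([x],[y])$. By the construction of the spectral sequence of a tower, $\Delta_{m+1}$ induces $d_{m+1}$. Moreover, $E_{m+2}$ is the quotient of $\{\alpha:(\alpha,0)\in\Delta_{m+1}\}$ by the group of second coordinates of $\Delta_{m+1}$ in that bidegree.

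**Lemma 2.** *The relation $\Delta_{m+1}$ consists of the pairs $(\mathrm{pr}\,a,\partial a)$ with $a\in\pi_{t-s}T^0(G^{[t,t+m-1]})$. Here $\mathrm{pr}$ is induced by projection to $G^{[t]}$, and $\partial$ is the connecting map for*
$$G^{[t+m]}\to G^{[t,t+m]}\to G^{[t,t+m-1]}.$$

*Proof.* After shifting $Z$ we may assume $t=s$. Put $G'=G^{[s,s+m-1]}$ and $G''=G^{[s,s+m]}$. There are maps
$$\pi_0T^{[s,s+m]}(G)\xleftarrow{\cong}\pi_0T^{[s,s+m]}(\tau_{\ge s}G)\twoheadrightarrow\pi_0T^{[s,s+m]}(G')\xleftarrow{\cong}\pi_0T^s(G')\twoheadrightarrow\pi_0T^0(G').\tag{3}$$
Their indicated properties follow from (U) and (L). In order, the underlying maps have cofibre in degrees $\le-1$, fibre in degrees $\ge0$, fibre in degrees $\le-2$, and cofibre in degrees $\ge1$.

Let $\tilde x$ map to $x'\in\pi_0T^s(G')$ and then to $a$. Every $a$ arises in this way, and $\mathrm{pr}\,a=[x]$ by (2). It remains to show that $\partial a=[y]$.

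Let $Q$ be the pullback of $T^{[s,s+m]}(G'')\to T^{[s,s+m]}(G')\leftarrow T^s(G')$. There is a fibre sequence
$$T^{s+m+1}(G^{[s+m]})\to T^s(G'')\to Q.$$
Choose $w\in\pi_0Q$ lifting both the image of $\tilde x$ and $x'$. By (2), the boundary of $w$ is a cocycle in $E_1^{s+m+1,s+m}$. Projecting $Q$ to its first factor shows that this cocycle is $y$. Projecting to its second factor shows that its class is $\partial a$. ∎

**Proof of Theorem A(1).** For $b-a\le r$, Lemma 1 gives
$$T^0(G_Z^{[a,b]})\simeq\mathrm{map}_{\mathcal D_r}(h_rY,G_Z^{[a,b]}).$$
For $m\le r$, all the objects and maps used in Lemma 2 lie in $\mathcal D_r$. So (2) and Lemma 2 express $E_2$ and the relations $\Delta_2,\dots,\Delta_{r+1}$ as additive functors of $h_rY$. These determine the pages through $E_{r+2}$ and the differentials through $d_{r+1}$. All the identifications are natural in $Z$ and $Y$. ∎

### The converse

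Write $\partial:E\otimes Y\to\bar E\otimes Y$ for the projection.

**Lemma 3.** *Let $Y$ be $\Theta$-small and $Z$ arbitrary.*

1. *A map $x:h_0Y\to h_0Z$ is determined by $x(\eta_Y)\in[Z,E\otimes Y]$.*
2. *For $u:Z\to E\otimes Y$, the following are equivalent:*
   * *$u=\xi(\eta_Y)$ for some $\xi:\mathfrak M_rY\to\mathfrak M_rZ$;*
   * *$u$ lifts to $P_{r+2}\otimes Y$, that is, $u\in E_{r+2}^{0,0}(Z,Y)$;*
   * *$\partial u$ has filtration $\ge r+1$.*
3. *A map $\mathfrak M_rY\to\mathfrak M_rZ$ that is bijective on $\pi_0$ is an equivalence.*
4. *If $Z$ is also $\Theta$-small and $g:Z\to Y$ induces an isomorphism on $h_0$, then $E\otimes g$ is an equivalence.*

*Proof.* (1) Every map $Y\to M\in\Theta$ factors through $\eta_Y$.

(2) For $s=0$ and $m=r+1$, the chain (3) is a surjection
$$[Z,P_{r+2}\otimes Y]\to[hY,h_rZ]=[\mathfrak M_rY,\mathfrak M_rZ].$$
It is compatible with the maps of both sides to $[Z,E\otimes Y]$. This proves the first equivalence. The obstruction to lifting $u$ to $P_{r+2}\otimes Y$ is the image of $\partial u$ in $[Z,\Sigma(J/J^{r+2})\otimes Y]$. This proves the second.

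(3) For $1\le i\le r$, the canonical class in $\pi_i\mathrm{Map}(\Sigma^{-i}M,M)$ acts by a bijection
$$\pi_0\mathfrak M_rY(\Sigma^{-i}M)\to\pi_i\mathfrak M_rY(M),$$
and likewise for $Z$. Maps of mapping algebras commute with this action.

(4) The cofibre $C$ of $g$ has no nonzero maps to objects of $\Theta$. Since $E\otimes C$ is an extension of two such objects, $\eta_C=0$. The identity of $E\otimes C$ factors through $E\otimes\eta_C$, so $E\otimes C=0$. ∎

**Proof of Theorem A(2).** Part (1) gives (a)⇒(b), and (b)⇒(c) is trivial.

Assume (c). By Lemma 3, $L(Z,Y):=E_{r+2}^{0,0}(Z,Y)$ is the group of maps $h_0Y\to h_0Z$ that lift to $\mathfrak M_r$. Let $\alpha:L(-,Y)\to L(-,Y')$ be a natural isomorphism, and put $\varphi=\alpha(\mathrm{id}):h_0Y'\to h_0Y$. We claim that
$$\alpha(x)=x\circ\varphi\qquad\text{for all }x\in L(Z,Y).$$

If $x=g^*$ for a map of spectra $g$, this is naturality. In general, put $u=x(\eta_Y)$ and let $w:W\to Z$ be the fibre of $\partial u$. Since $\partial u$ has positive filtration, $w^*:h_0Z\to h_0W$ is injective. Also $uw=\eta_Yg$ for some $g:W\to Y$, so $w^*x=g^*$ by Lemma 3(1). Therefore
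$$w^*\alpha(x)=\alpha(g^*)=g^*\varphi=w^*x\varphi,$$
which proves the claim.

Applying the claim also to $\alpha^{-1}$ shows that $\alpha^{-1}(\mathrm{id})$ is inverse to $\varphi$. Since $\varphi$ lifts to $\mathfrak M_r$, Lemma 3(3) gives (a).

Finally, suppose $Z$ is finite. Write $\bar E\otimes Y$ as a filtered colimit of finite spectra. By compactness, $\partial u$ factors through a map of positive filtration from $Z$ to a finite spectrum. Taking $W$ to be the fibre of that map keeps the argument within finite spectra. ∎

## 3. Cones and the proof of Theorem A(3)

**Lemma 4.** *Let $A\xrightarrow fB\xrightarrow iC\xrightarrow c\Sigma A$ be a cofibre sequence in which $f$ has filtration $\ge r+2$. Then $h_r\Sigma A\to h_rC\to h_rB$ is a split cofibre sequence. In particular, $C\sim_rB\vee\Sigma A$.*

*Proof.* Since $f$ has positive filtration, the sequence is short exact on homotopy groups, so it is a cofibre sequence.

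The hypothesis says that the unit map $\Sigma A\to P_{r+2}\otimes\Sigma A$ is killed by $P_{r+2}\otimes\Sigma f$. It therefore lifts to $P_{r+2}\otimes C$. By Lemma 3(2), there is a map $\xi:h_rC\to h_r\Sigma A$ with $(E\otimes c)\,\xi(\eta_C)=\eta_{\Sigma A}$. So $\xi c^*$ fixes $\eta_{\Sigma A}$, and it is an equivalence by Lemma 3(1) and (3). ∎

**Proof of Theorem A(3).** Put $n=r+2$.

*Step 1: there is a map of finite $p$-torsion spectra of filtration exactly $n$.*

The Brown–Comenetz dual of $S$ is $BP$-acyclic [HP, §7]. By Brown–Comenetz duality, this gives $F(MU,S/p)=0$. So the bottom-cell map $S\to S/p$ does not factor through $S/J_{MU}^n$, which is built from finitely many spectra $MU\otimes X$. Hence $J_{MU}^n\to S\to S/p$ is nonzero.

This map is nonzero on some finite skeleton $U$, because the groups in the Milnor $\lim^1$ term are finite. Let $n'$ be the $E$-filtration of $U\to S/p$. The map $MU\to E$ shows that $n'\ge n$. The map $E\to H\mathbb F_p$, together with convergence of the classical Adams spectral sequence, shows that $n'<\infty$.

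Lift $U\to S/p$ to $J^{n'-n}\otimes J^n\otimes S/p$. By compactness, the lift factors through $J^{n'-n}\otimes A$, where $A$ is a finite skeleton of $J^n$ smashed with $S/p$. The canonical map $f:A\to B:=S/p$ has filtration $\ge n$. It cannot have filtration $\ge n+1$, because then $U\to S/p$ would have filtration $\ge n'+1$.

*Step 2: counting.*

Let $C$ be the cofibre of $f$. Put $Z=\Sigma A$ and $L(X)=E_{n+1}^{0,0}(Z,X)$. This group is finite when $X$ is finite. By Lemma 4 and Theorem A(1), the sequence
$$0\to E_n(Z,B)\to E_n(Z,C)\to E_n(Z,\Sigma A)\to0$$
is exact. Its maps come from maps of spectra, so they commute with $d_n$. Taking kernels of $d_n$ gives an exact sequence
$$0\to L(B)\to L(C)\to L(\Sigma A).$$

Suppose $\eta_{\Sigma A}\in L(\Sigma A)$ came from $L(C)$. Then it would have a lift $\tilde u:\Sigma A\to P_{n+1}\otimes\Sigma A$ killed by $P_{n+1}\otimes\Sigma f$. The difference between $\tilde u$ and the unit map factors through $(J/J^{n+1})\otimes\Sigma A$. The map $(J/J^{n+1})\otimes\Sigma f$ is null, since it has filtration $\ge n$ and its target has $n$ injective layers. So $P_{n+1}\otimes\Sigma f$ would kill the unit map. This says that $f$ has filtration $\ge n+1$, a contradiction.

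Thus $|L(C)|<|L(B\vee\Sigma A)|$. Take $Y=DZ\otimes C$ and $Y'=DZ\otimes(B\vee\Sigma A)$. Lemma 4, applied to $DZ\otimes f$, gives $Y\sim_rY'$. ∎

## 4. An exact vanishing bound

In this section $E=H\mathbb F_p$, $q=2p-2$, and everything is $p$-local. Put $\bar H=\mathrm{cofib}(S\to H\mathbb Z)$. Write $\mathrm{Ext}^s_m(X)$ for the Adams $E_2$-term of $X$ in filtration $s$ and stem $m$. We use the following classical vanishing theorems; see [R, Theorem 3.4.5].

* (Adams.) For $p=2$, $\mathrm{Ext}^s_m(S)=0$ if $0<m<2s-\varepsilon$, where $\varepsilon=1,1,2,3$ for $s\equiv0,1,2,3\pmod4$. Equivalently, it vanishes if $m>0$ and $s>k_2(m+1)$.
* (Liulevicius.) For odd $p$, $\mathrm{Ext}^s_m(S)=0$ if $0<m<qs-2$.

At odd primes we need one more stem, at the level of homotopy groups.

**Lemma 5.** *For $p$ odd and $n\ge1$, every element of $\pi_{nq-2}S$ of filtration $\ge n$ is zero.*

*Proof.* The group vanishes for $n\le2$, so let $n\ge3$. Write $S\xrightarrow iS/p\xrightarrow jS^1$ for the usual maps. Let $v:\Sigma^qS/p\to S/p$ be the Adams map, which is a $K(1)$-equivalence [A2].

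The May spectral sequence [R, §3.2] exhibits $\mathrm{Ext}(S/p)$ as a subquotient of
$$\Lambda(h_{a,b})\otimes\mathbb F_p[b_{a,b}]\otimes\mathbb F_p[v_a]\qquad(a\ge1,\ b\ge0).$$
The three kinds of generators have filtrations $1,2,1$. Their stems are $2(p^a-1)p^b-1$, $2(p^a-1)p^{b+1}-2$ and $2p^a-2$. The quantity (stem) $-\,q\cdot$(filtration) is $-1$ on $h_{1,0}$, zero on $v_1$, and positive on every other generator. So in stem $nq-1$ the only monomial of filtration $\ge n$ is $h_{1,0}v_1^{n-1}$.

The element $w=v^{n-1}i\alpha_1\in\pi_{nq-1}(S/p)$ has filtration $\ge n$. It is nonzero $K(1)$-locally, because $\alpha_1$ generates $\pi_{q-1}L_{K(1)}S=\mathbb Z/p$. Hence $\mathrm{Ext}^n_{nq-1}(S/p)$ is spanned by a class detecting $w$.

We have $\mathrm{Ext}^s_{nq-2}(S)=0$ for $s>n$. In particular, $j_*:\mathrm{Ext}^n_{nq-1}(S/p)\to\mathrm{Ext}^n_{nq-2}(S)$ is onto. It follows that every element of $\pi_{nq-2}S$ of filtration $\ge n$ is a multiple of $jw$.

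It remains to prove the classical relation $jw=\alpha_{n-1}\alpha_1=0$. Let $N^m$ be the mod $p$ Moore space with top cell in dimension $m$. By Freudenthal's theorem, $v$ desuspends to $N^{m+q}\to N^m$ for $m\ge2q$, and $\alpha_1$ desuspends to $S^{m-1}$ in the same range. So $jw$ is represented by a composite of maps of spaces
$$S^{nq-2}\xrightarrow{v^{n-3}i\alpha_1}N^{2q}\xrightarrow{jv^2}Q_0S^0.$$
Sullivan's splitting [May, Ch. V] gives $Q_0S^0\simeq\mathcal J\times\mathrm{Cok}\,\mathcal J$. Here $\mathcal J$ has homotopy only in degrees $\equiv-1\pmod q$, and $\mathrm{Cok}\,\mathcal J$ is $(pq-3)$-connected. Since $2q\le pq-3$, the second map factors through $\mathcal J$. As $\pi_{nq-2}\mathcal J=0$, the composite is null. ∎

**Proposition 6.** *If $X$ is finite and connective, every element of $\pi_d(\bar H\otimes X)$ of filtration $\ge k_p(d)$ is zero.*

*Proof.* Put $k=k_p(d)$. The map $S\to H\mathbb Z$ is injective in mod $p$ homology, and on Ext it is the projection onto stem $0$. Hence $\mathrm{Ext}^s_m(\bar H)$ is zero for $m\le1$ and equals $\mathrm{Ext}^{s+1}_{m-1}(S)$ for $m\ge2$. The vanishing theorems give
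$$\mathrm{Ext}^s_m(\bar H)=0\qquad(s\ge k,\ m\le d),$$
with one possible exception: $p$ odd, $s=k$ and $m=d=(k+1)q-1$.

The exceptional group consists of permanent cycles, since all possible targets of differentials vanish. The map $\bar H\to S^1$ has positive filtration and is an isomorphism on $\pi_d$. By Lemma 5, therefore, $\pi_d\bar H$ has no nonzero element of filtration $\ge k$. So the exceptional group consists of boundaries.

Choose a wedge $V$ of zero-spheres and a map $V\to X$ inducing an isomorphism on $H_0(-;\mathbb F_p)$. The quotient comodule $H_*X/H_*V$ has a finite filtration by trivial comodules in positive degrees. Therefore
$$\mathrm{Ext}^s_d(\bar H\otimes V)\to\mathrm{Ext}^s_d(\bar H\otimes X)$$
is onto for $s\ge k$. Its target thus consists of boundaries, so $E_\infty$ vanishes in these bidegrees. The spectrum $\bar H\otimes X$ is connective with finite homotopy groups, so convergence completes the proof. ∎

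**Lemma 7.** *For an $H\mathbb Z$-module $W$ there are splittings $\pi_*(J^s\otimes W)=\pi_*W\oplus V_s$, with $V_0=0$, under which the tower maps are $(w,v)\mapsto(pw,0)$.*

*Proof.* As an $H\mathbb Z$-module, $H\mathbb Z\otimes H\mathbb F_p$ is a sum of shifts of $H\mathbb F_p$, and the unit maps into the bottom summand. So $H\mathbb Z\otimes J\simeq H\mathbb Z\oplus V$, where $V$ is a sum of shifts of $H\mathbb F_p$ and the map to $H\mathbb Z$ is $(p,0)$.

For any $H\mathbb Z$-module $N$, it follows that $J\otimes N\simeq N\oplus(V\otimes_{H\mathbb Z}N)$, with map $(p,0)$ to $N$. The second summand is killed by $p$. Now induct on $s$. ∎

In particular, an element of filtration $\ge k$ has integral Hurewicz image divisible by $p^k$. The next lemma supplies the extremal examples.

**Lemma 8.** *Suppose $k=k_p(d)\ge1$. There are an integer $m\le d-1$, a finite $m$-complex $A$ whose homology torsion is killed by $p$, and an element $a\in\pi_mA$ with zero integral Hurewicz image and $p^{k-1}a\ne0$.*

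*Proof.* We may take $d$ minimal for the given $k$. There are three cases.

* (i) $d=kq$, where $p$ is odd, or $p=2$ and $k\equiv0,1\pmod4$.
* (ii) $p=2$, $k=4j+3$ and $d=8j+4$.
* (iii) $p=2$, $k=4j+2$ and $d=8j+3$.

In case (i), let $X=BP$ and $x=v_1^k$. In case (ii), let $X=ko$ and let $x$ generate $\pi_{8j+4}ko$. In both cases $x\in\pi_dX$ has filtration $k$ [R, §3.1] and is not divisible by $p$ modulo torsion.

The homology of $BP$ is torsion-free. The torsion in $H_*(ko;\mathbb Z_{(2)})$ is killed by $2$, because the Bockstein homology of $H_*(ko;\mathbb F_2)=\mathbb F_2[\zeta_1^4,\zeta_2^2,\zeta_3,\dots]$ is $\mathbb F_2[\zeta_1^4]$, which lies in even degrees.

Write the Hurewicz image of $x$ as $p^kz$. The Hurewicz kernel is torsion, so $p^{k-1}z$ is not a Hurewicz image. Let $A$ be a finite $(d-1)$-skeleton of $X$. Its homology torsion is killed by $p$. Let $a$ be the image of $z$ under
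$$H_dX\hookrightarrow H_d(X/A)\cong\pi_d(X/A)\to\pi_{d-1}A.$$
The Hurewicz image of $a$ is zero by exactness in homology. If $p^{k-1}a$ were zero, exactness in homotopy and injectivity of the first map would make $p^{k-1}z$ a Hurewicz image. So $p^{k-1}a\neq0$.

In case (iii), put $m=8j+2$. The group $\widetilde{KO}(\mathbb{RP}^m)$ is cyclic of order $2^{4j+2}$, generated by $\ell-1$ for the tautological line bundle $\ell$ [A1, Theorem 7.4]. The double cover of $\mathbb{RP}^m$ defines a stable cohomotopy class whose image in $KO$ is $1+\ell$. Subtracting $2$ gives a map $\Sigma^\infty\mathbb{RP}^m\to S$ of order at least $2^k$.

Let $a\in\pi_mA$ be the dual of this map, where $A=\Sigma^mD\Sigma^\infty\mathbb{RP}^m$. The cells of $A$ lie in dimensions $0,\dots,m-1$, so $a$ has zero Hurewicz image. The homology torsion of $A$ is killed by $2$. ∎

## 5. Proofs of Theorems B and C

The next two lemmas give the lower and upper bounds.

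**Lemma 9.** *Let $E$ be any ring spectrum and $B$ a finite, or finite $p$-local, $d$-complex. Let $f\in\pi_mB$ be nonzero of filtration $\ge r+2$, with $m\le d-1$. Then $B\cup_fe^{m+1}$ and $B\vee S^{m+1}$ are inequivalent $d$-complexes related by $\sim_r$.*

*Proof.* They are related by Lemma 4. Their $m$-th homotopy groups are $\pi_mB/\langle f\rangle$ and $\pi_mB$. A finitely generated module over $\mathbb Z$ or $\mathbb Z_{(p)}$ is not isomorphic to a proper quotient of itself. ∎

**Lemma 10.** *Let $E$ be as in Theorem C. Suppose that for every finite connective $X$, all elements of $\pi_d(\bar E\otimes X)$ of filtration $\ge r+1$ vanish. Then $d$-complexes with $Y\sim_rY'$ are equivalent.*

*Proof.* Let $U$ be a finite $d$-skeleton of $J^{r+1}\otimes\bar E$. The map $U\to\bar E$ is an element of $\pi_d(\bar E\otimes\Sigma^dDU)$ of filtration $\ge r+1$. Since $\Sigma^dDU$ is connective, this map is null.

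Let $\xi:\mathfrak M_rY'\to\mathfrak M_rY$ be an equivalence and put $u=\xi(\eta_{Y'})$. By Lemma 3(2), $\partial u$ factors through $J^{r+1}\otimes\bar E\otimes Y'$. Since $Y$ has dimension $\le d$ and $Y'$ is connective, it factors further through $U\otimes Y'$. Hence $\partial u=0$, and $u=\eta_{Y'}g$ for some $g:Y\to Y'$.

By Lemma 3(1), $g^*=\pi_0\xi$. By Lemma 3(4), the cofibre of $g$ is $E$-acyclic. It is also connective, and $\pi_0E=\mathbb Z$, so it is zero. ∎

**Proof of Theorem B(1).** Suppose $r+1\ge\kappa_2(d)$. Then $r+1\ge k_p(d)$ for every prime $p$. An element of $H\mathbb Z$-filtration $\ge r+1$ has $H\mathbb F_p$-filtration $\ge r+1$ for every $p$. So Proposition 6, applied at each prime, verifies the hypothesis of Lemma 10.

Conversely, suppose $0\le r<\kappa_2(d)-1$. Then $k:=k_2(d)\ge r+2$. Take $A$ and $a$ from Lemma 8 at $p=2$. Multiplying attaching maps by odd integers, we may replace $A$ by an integral finite complex with the same cells. The class $a$ is torsion, so it lifts to a $2$-primary class with zero Hurewicz image.

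Here $J=\tau_{\ge1}S$ is the sum of its localizations $J_{(p)}$, and $a$ lifts to $\pi_m(J_{(2)}\otimes A)$. By Cartan's computation, the $2$-primary part of $H_i(H\mathbb Z;\mathbb Z)$ is killed by $2$ for $i>0$. So $H\mathbb Z\otimes J_{(2)}$ is a sum of shifts of $H\mathbb F_2$, and multiplication by $2$ on $J_{(2)}$ has positive $H\mathbb Z$-filtration. The map $J\otimes A\to A$ also has positive filtration. Hence the nonzero element $2^{k-1}a$ has $H\mathbb Z$-filtration $\ge k$. Apply Lemma 9. ∎

For $H\mathbb F_p$ we need a lifting statement that accounts for torsion.

**Lemma 11.** *Let $E=H\mathbb F_p$ and $e\geq 1$. Let $X$ be finite and $p$-local, with cells in dimensions $\ge-d$ and homology torsion killed by $p^e$. If $u\in\pi_0(H\mathbb F_p\otimes X)$ lifts to $\pi_0(P_n\otimes X)$ for some $n\ge\kappa_p(d)+e$, then $u$ lifts to $\pi_0X$.*

*Proof.* Put $W=H\mathbb Z\otimes X$. Suppose an element of $\pi_{-1}(J^n\otimes W)$ dies in $\pi_{-1}W$. In the splitting of Lemma 7, its first component is torsion, so it is killed by $p^e$. The element therefore already dies in $\pi_{-1}(J^{n-e}\otimes W)$. Consequently, the image of
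$$\pi_0(P_n\otimes W)\to\pi_0(P_{n-e}\otimes W)$$
is contained in the image of $\pi_0W$.

Let $\tilde u\in\pi_0(P_n\otimes X)$ lift $u$. Choose $\psi\in\pi_0W$ with the same image as $\tilde u$ in $\pi_0(P_{n-e}\otimes W)$. Since $X\to W\to\bar H\otimes X$ is null, the image of $\psi$ in $\pi_0(\bar H\otimes X)$ dies in $\pi_0(P_{n-e}\otimes\bar H\otimes X)$. It thus has filtration $\ge n-e\ge k_p(d)$, and it vanishes by Proposition 6 applied to $\Sigma^dX$. So $\psi$ is the Hurewicz image of some $g\in\pi_0X$.

Since $n-e\ge1$, the elements $\eta_Xg$ and $u$ have the same image in $\pi_0(H\mathbb F_p\otimes W)$. The map $H\mathbb F_p\otimes X\to H\mathbb F_p\otimes W$ is split injective, so $\eta_Xg=u$. ∎

**Proof of Theorem B(2).** Work $p$-locally. Suppose $r+2\ge\kappa_p(d)+e$, and let $\xi:\mathfrak M_rY'\to\mathfrak M_rY$ be an equivalence. By the Künneth theorem, $p^e$ kills the homology torsion of $X=DY\otimes Y'$. Lemmas 3(2) and 11 give a map $g:Y\to Y'$ with $\eta_{Y'}g=\xi(\eta_{Y'})$. By Lemma 3(1) and (4), $g$ is a mod $p$ homology equivalence of finite $p$-local spectra. Hence it is an equivalence.

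Conversely, suppose $r+2\le\kappa_p(d)+e-1$, and put $k=k_p(d)$. If $k=0$, apply Lemma 9 to $p^e\in\pi_0S$.

If $k\ge1$, take $A$, $m$ and $a$ from Lemma 8 and form
$$B=(A\vee S^m)\cup_{(a,-p^e)}e^{m+1}.$$
Then
$$\pi_mB=(\pi_mA\oplus\mathbb Z_{(p)}\iota)/(a-p^e\iota),$$
and $\pi_mA$ injects into this group. So
$$f:=p^{k+e-1}\iota=p^{k-1}a$$
is nonzero. The first expression shows that $f$ has filtration $\ge k+e-1\ge r+2$. The second shows that its Hurewicz image is zero.

Since $a$ has zero Hurewicz image, $H_*B\cong H_*A\oplus\mathbb Z/p^e$. Both $B\cup_fe^{m+1}$ and $B\vee S^{m+1}$ have homology $H_*B\oplus\mathbb Z_{(p)}$. So both satisfy the torsion hypothesis, and Lemma 9 completes the proof. ∎

**Proof of Theorem C.** For finite connective $X$ we have $\pi_d(\bar E\otimes X)=\pi_{d-1}(J\otimes X)$, and $J\otimes X$ is connective of finite type. So Lemma 10 applies when $r\ge c_E(d)$.

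If $r+2\le c_E(d)$, choose a connective $B$ of finite type and a nonzero $f\in\pi_{d-1}B$ of filtration $\ge r+2$. Since $J$ is connective, replacing $B$ by a finite $d$-skeleton changes none of the groups $\pi_{d-1}(J^s\otimes B)$. Now apply Lemma 9.

Let $E=MU$. A quantitative form of the Devinatz–Hopkins–Smith nilpotence theorem [M2, §3] states that $J^n\otimes\tau_{\le d}S\to\tau_{\le d}S$ is null for some $n=n(d)=o(d)$. For connective $B$ we have $\pi_{d-1}B\cong\pi_{d-1}(\tau_{\le d}S\otimes B)$. Hence $c_{MU}(d)<n(d)$. The threshold is nondecreasing in $d$, and it is unbounded by Theorem A(3). ∎

**Corollary 12.** *For $n\ge1$, the identity map of $\tau_{[1,n]}S_{(p)}$ has order exactly $p^{k_p(n+1)}$.*

*Proof.* Work $p$-locally. Put $d=n+1$ and $k=k_p(d)$, so that $\Sigma\tau_{[1,n]}S=\tau_{\le d}\bar H$. Let $U$ be a finite $d$-skeleton of $\bar H$. Proposition 6, with $X=\Sigma^dDU$, shows that $p^k$ kills the inclusion $U\to\bar H$. The restriction map
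$$[\tau_{\le d}\bar H,\tau_{\le d}\bar H]\to[U,\tau_{\le d}\bar H]$$
is injective, so $p^k$ kills the identity.

If $k\ge1$, the element $a$ of Lemma 8 lifts to $\pi_m(\tau_{\ge1}S\otimes A)=\pi_m(\tau_{[1,n]}S\otimes A)$. This lift is not killed by $p^{k-1}$, so neither is the identity. ∎
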